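\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{bthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NS}{\operatorname{NS}}

\begin{document}

\title{Base loci and movability of cycles}
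\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a class of $k$-cycles on a smooth complex projective $n$-fold, $2 \le k \le n-3$, can have effective representatives meeting any given subvariety properly and still not be movable. Assuming the standard conjectures, we also disprove in positive characteristic the conjecture of Fulger and Lehmann on negative parts.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A basic principle in the theory of divisors is that a failure of positivity has a location. If a pseudoeffective divisor is not movable, then finitely many prime divisors, those in its restricted base locus, are responsible \cite{na}. The same principle holds for curves, by the duality theorem of Boucksom, Demailly, P\u{a}un and Peternell \cite{bdpp}. If a curve class is not movable, then some effective divisor is negative on it, and so contains a component of each of its effective representatives.

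Much recent work aims at a similar picture for cycles of any dimension. Fulger and Lehmann \cite{fl1, fl2} introduced the movable cone $\Mov_k(X)$ and proved that every pseudoeffective class has a Zariski decomposition $P+N$, with $P$ movable. They conjectured that $N$ always comes from a proper closed subscheme. Lopez \cite{lo} defined the base loci $\B_{\rm num}$, $\B_-$, $\B_+$ of a cycle class and the cone $P_k(X)$ of classes with empty $\B_+$, and asked how $\B_-$ is related to negative parts. For Nakayama's $\sigma$-decomposition this was answered by Kyaw \cite{ky}.

For the decomposition of Fulger and Lehmann it is not enough to test base points. A line in the exceptional divisor of a point blow-up of a threefold has none, but it cannot leave that divisor. We therefore test against all subvarieties.

\begin{defi}
\label{nf}
Let $X$ be a smooth projective variety of dimension $n$. A class $\alpha \in N_k(X)$ is {\it numerically free} if, for any subvarieties $V_1, \ldots, V_s \subseteq X$, there is an effective real $k$-cycle $e$ with $[e]=\alpha$ that meets them properly, that is, every component of $\operatorname{Supp}(e) \cap V_i$ has dimension at most $\dim V_i+k-n$. We denote by $NF_k(X)$ the convex cone of these classes.
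\end{defi}

Such a class is nef, and on no birational model does it have a base point or a component confined to a divisor (Lemma \ref{free}). If the above principle held for cycles, it would be movable. Our main result is that it need not be.

\begin{bthm}
\label{main}
Let $2 \le k \le n-3$. There are a smooth complex projective variety $X$ of dimension $n$ and classes $\alpha \in N_k(X)$, $\beta \in N^k(X)$ such that
\begin{itemize}
\item[(i)] for any subvarieties $V_1, \ldots, V_s \subseteq X$ there is a smooth subvariety that meets them properly and whose class is a positive multiple of $\alpha$;
\item[(ii)] $\beta$ is in the interior of the dual cone of $\Mov_k(X)$ and $\beta \cdot \alpha<0$.
\end{itemize}
In particular $\alpha$ is numerically free but not movable, and the subvarieties on which $\beta$ is negative are Zariski dense in $X$.
\end{bthm}

For $k=1$ the interior of the dual of the movable cone consists of big divisors \cite{bdpp}, and these are negative only inside a proper closed subset. Theorem \ref{main} shows that no duality theorem with this property exists in the stated range. It also shows that base loci, even on all birational models, do not detect the negative part of a Zariski decomposition (Corollary \ref{neg}).

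The earlier examples known to us are of a different nature. Fulton and Lazarsfeld \cite{fula} found subvarieties with ample normal bundle no multiple of which moves, which is a statement about one cycle rather than about its class. The construction of Babaee and Huh \cite{bh} gives nef effective classes on toric varieties that are not movable. There the toric boundary is responsible, as every subvariety that meets the torus moves. Lesieutre \cite{le} found an $\R$-divisor that is negative on a Zariski dense set of curves, but it lies on the boundary of the pseudoeffective cone, as it must.

We deduce Theorem \ref{main} from a complete computation in one example. Let $\A \to C$ be the universal abelian surface over a compact Shimura curve (see section \ref{kuga}). Let $\cQ$ be the space of quadratic forms on $U=\R^4$, and $\cQ^+$ the cone of positive semidefinite ones. Let $\cR$ be the space of algebraic curvature tensors on $U$, that is, of symmetric bilinear forms on $\Lambda^2U$ satisfying the Bianchi identity. For a complex-valued $2$-form $\Omega$ on $U$, let $R_\Omega \in \cR$ be the unique tensor with
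\[ R_\Omega(u,v,u,v)=|\Omega(u,v)|^2 \ \mbox{for all} \ u,v \in U. \]
Let $\cR^+_{\CC}$ be the convex cone generated by the $R_\Omega$ with $\Omega$ decomposable, and $\cR^+_{\R}$ the one generated by those with $\Omega$ decomposable and real.

\begin{bthm}
\label{cones}
Let $X=\A \times_C \A$. There is an isomorphism $N_2(X) \cong \cQ \oplus \cR$ under which
\begin{itemize}
\item[(i)] $\Eff_2(X)=\overline{NF_2(X)}=\overline{P_2(X)}=\cQ^+ \times \cR^+_{\CC}$;
\item[(ii)] $\Mov_2(X)=\cQ^+ \times \cR^+_{\R}$.
\end{itemize}
Moreover
\begin{itemize}
\item[(iii)] every surface not contained in a fibre with complex multiplication has movable class, while every such fibre is covered by abelian surfaces whose class is not movable.
\end{itemize}
\end{bthm}

Thus the obstruction to moving is located on the countable dense set of CM fibres. Special fibres often carry extra cycles. The difficulty is to prove that their classes are not limits of classes of surfaces dominating $C$. We do this by an index inequality (Proposition \ref{index}) that holds as long as the Picard number does not jump.

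In positive characteristic the same inequality says more. There it depends on the following statement about the ground field.
\begin{itemize}
\item[(HI)] If $V$ is a smooth projective variety of dimension $d \ge 4$, $H$ is an ample divisor and $\xi \in N^2(V)$ satisfies $\xi \cdot H^{d-3}=0$ in $N_1(V)$, then $\xi^2 \cdot H^{d-4} \ge 0$.
\end{itemize}
Over $\CC$ this is true, by the Hodge--Riemann relations and the fact that numerically trivial $1$-cycles are homologically trivial \cite{li}. Over any algebraically closed field it follows from Grothendieck's standard conjectures \cite{k1}.

\begin{bthm}
\label{charp}
Let $K$ be an uncountable algebraically closed field of positive characteristic over which (HI) holds. Then there are a smooth projective variety $W$ over $K$ and a class $\gamma \in \Eff_3(W)$ that is not the sum of a movable class and of push-forwards of pseudoeffective classes from proper subvarieties.
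\end{bthm}

Hence the conjecture of \cite[\S 5]{fl2}, that the negative part of a pseudoeffective class is the push-forward of a pseudoeffective class from a proper closed subscheme, is incompatible with the standard conjectures. We stress that Theorem \ref{charp} is conditional, while Theorems \ref{main} and \ref{cones} are not. We do not decide that conjecture over $\CC$, nor whether Theorem \ref{main} holds for $k=n-2 \ge 2$.

\section{Notation}
\label{not}

The ground field is algebraically closed and uncountable. It is $\CC$ in sections \ref{div}, \ref{kuga} and \ref{pfmain}. Varieties and subvarieties are integral.

We write $N_k(X)$ for the space of real $k$-cycles modulo numerical equivalence, $N^k(X)$ for its dual and $\Eff_k(X)$ for the pseudoeffective cone. The {\it movable cone} $\Mov_k(X)$ is the closure of the cone generated by members of irreducible families of $k$-cycles that dominate $X$. We will use that a pseudoeffective class of degree zero with respect to an ample divisor is zero, and that a surjective morphism of projective varieties induces a surjection of pseudoeffective cones \cite{fl1}.

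As in \cite{lo}, $\B_{\rm num}(\alpha)$ is the intersection of the supports of the effective real cycles of class $\alpha$. It contains $\B_-(\alpha)$. The cone $P_k(X)$ consists of the sums of a complete intersection of ample $\R$-divisors and a class with empty $\B_{\rm num}$.

\begin{lemma}
\label{general}
Let $X$ be a projective variety and let $\Sigma$ be a countable union of proper closed subsets. Let $\beta \in N^k(X)$ be nonnegative on all $k$-dimensional subvarieties not contained in $\Sigma$. Then
\begin{itemize}
\item[(i)] $\beta$ is nonnegative on $\Mov_k(X)$;
\item[(ii)] if $h$ is a base point free divisor, then $\beta \cdot h$ is nonnegative on all $(k+1)$-dimensional subvarieties not contained in $\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
A subvariety contained in $\Sigma$ lies in one of the given closed subsets. Hence a very general member of an irreducible dominating family has no component in $\Sigma$, and this gives (i). If $Z \not\subseteq \Sigma$ has dimension $k+1$, only countably many $k$-dimensional subvarieties of $Z$ lie in $\Sigma$. A very general member of $|h|$ contains neither these nor $Z$, and (ii) follows.
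\end{proof}

\section{The case of curves and divisors}
\label{div}

We first check that numerically free classes have no base locus on any model.

\begin{lemma}
\label{free}
Let $X$ be smooth projective of dimension $n$ and let $\alpha \in NF_k(X)$, with $k<n$. Then $\alpha$ is nef and $\B_{\rm num}(\alpha)=\emptyset$. If $f : Y \to X$ is a birational morphism with $Y$ smooth projective, then $f^*\alpha \in NF_k(Y)$.
\end{lemma}
\begin{proof}
The first two assertions follow by taking, in Definition \ref{nf}, a subvariety of dimension $n-k$ and a point.

Given finitely many subvarieties $V \subseteq Y$, including $Y$ itself, stratify each $f(V)$ by the fibre dimension of $f|_V$. Choose an effective $e$ of class $\alpha$ that meets the closures of all the strata properly. Then $f^{-1}(\operatorname{Supp} e) \cap V$ has codimension at least $n-k$ in $V$. Therefore $f^*e$ is an effective cycle that meets every $V$ properly.
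\end{proof}

Neither conclusion of Theorem \ref{main} can occur in the two classical cases.

\begin{lemma}
\label{classical}
Let $X$ be smooth projective of dimension $n$ and let $k=1$ or $n-1$. Then
\begin{itemize}
\item[(i)] $NF_k(X) \subseteq \Mov_k(X)$;
\item[(ii)] if $\beta$ is in the interior of the dual cone of $\Mov_k(X)$, then the subvarieties on which $\beta$ is negative are not Zariski dense.
\end{itemize}
\end{lemma}
\begin{proof}
Nef divisors are limits of ample ones and nef curve classes are movable by \cite{bdpp}. This gives (i).

As for (ii), if $k=1$ then $\beta$ is big by \cite{bdpp}. So $\beta=A+E$ with $A$ ample and $E$ effective, and the negative curves lie in $E$. Let $k=n-1$ and suppose that $\beta$ is negative on infinitely many prime divisors. Their classes, normalized to have degree one, accumulate at some $\alpha \ne 0$ with $\beta \cdot \alpha \le 0$. By lower semicontinuity $\sigma_\Gamma(\alpha)=0$ for every prime divisor $\Gamma$, whence $\alpha$ is movable \cite[III.1]{na}. This contradicts the assumption on $\beta$.
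\end{proof}

\section{An index inequality for abelian schemes}
\label{ab}

In this section $S$ is a smooth projective surface and $\pi : \mathcal B \to S$ is a projective abelian scheme of relative dimension $g \ge 2$. We apply (HI) to the total space $\mathcal B$, as is customary for height pairings over function fields \cite{be}.

A class $\zeta$ on $\mathcal B$ has {\it weight} $w$ if $[m]^*\zeta=m^w\zeta$ for all $m \ge 1$. Since $\pi_*[m]^*=m^{2g}\pi_*$, we have
\begin{equation}
\label{weight}
\pi_*\zeta=0 \ \mbox{if $\zeta$ has weight} \ w \ne 2g.
\end{equation}
By the theorem of the cube, $N^1(\mathcal B)$ is the direct sum of its parts of weight $0$, $1$ and $2$. They are spanned, respectively, by pull-backs from $S$, by antisymmetric line bundles and by symmetric line bundles, the last two being taken trivial on the zero section.

We denote the part of weight $2$ by $\NS(\mathcal B/S)$. It injects into $N^1$ of every fibre. Indeed, let $M$ be symmetric, trivial on the zero section and numerically trivial on one fibre. By rigidity the associated homomorphism $\phi_M : \mathcal B \to \mathcal B^\vee$ is zero. So $M$ is also antisymmetric, whence torsion.

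For $D \in \NS(\mathcal B/S)$ and sections $a,b \in \mathcal B(S)$, let $t_a$ be the translation by $a$ and set
\[ P^D_a=t_a^*D-D-\pi^*a^*D \in N^1(\mathcal B), \qquad \langle a,b \rangle_D=(a+b)^*D-a^*D-b^*D=b^*P^D_a \in N^1(S). \]
The class $P^D_a$ has weight $1$, and is the one defined by the section $\phi_D(a)$ of $\mathcal B^\vee$. The pairing $\langle a,b \rangle_D$ is symmetric and $\langle a,a \rangle_D=2a^*D$. Both expressions are linear in each variable, so they make sense for $a,b \in \mathcal B(S)_{\R}=\mathcal B(S) \otimes \R$. Let $\chi(D)$ be the degree of $D^g/g!$ on a fibre.

Fix a relatively ample rational class $L \in \NS(\mathcal B/S)$. We drop the index $D$ when $D=L$.

\begin{lemma}
\label{gauss}
Let $a,b,c,d \in \mathcal B(S)_{\R}$ and $D \in \NS(\mathcal B/S)$. Then
\begin{itemize}
\item[(i)] $\pi_*(P_aP_bL^{g-1})=-(g-1)!\,\chi(L) \langle a,b \rangle$;
\item[(ii)] $\pi_*(P_aP_bDL^{g-2})=c_1 \langle a,b \rangle+c_2 \langle a,b \rangle_D$, with $c_1,c_2 \in \R$ independent of $a$ and $b$;
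\item[(iii)] $P_aP_bP_cP_dL^{g-2}=(g-2)!\,\chi(L) \big(\langle a,b \rangle \langle c,d \rangle+\langle a,c \rangle \langle b,d \rangle+\langle a,d \rangle \langle b,c \rangle \big)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{weight} we have $\pi_* \exp(D)=\chi(D)$. If $a$ is a section, then $\pi_*t_a^*=\pi_*$, so that
\[ \pi_* \exp(D+P^D_a)=\chi(D) \exp \big(-\tfrac12 \langle a,a \rangle_D \big). \]
Taking the parts of codimension $1$ and $2$ and using \eqref{weight} again, we get
\begin{equation}
\label{two}
\pi_*\big((P^D_a)^2D^{g-1}\big)=-(g-1)!\,\chi(D) \langle a,a \rangle_D, \qquad (P^D_a)^4D^{g-2}=3(g-2)!\,\chi(D) \langle a,a \rangle_D^2.
\end{equation}
These identities are polynomial in $a$, hence they hold on $\mathcal B(S)_{\R}$. Polarizing them for $D=L$ gives (i) and (iii).

To see (ii), let $\phi=\phi_L^{-1}\phi_D \in \End(\mathcal B) \otimes \R$. For small $t$ set $D_t=L+tD$ and $a_t=(1+t\phi)^{-1}a$. Then $P^{D_t}_{a_t}=P_a$ and
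\[ \langle a_t,a_t \rangle_{D_t}=\langle a,a_t \rangle=\langle a,a \rangle-t \langle a,a \rangle_D+O(t^2). \]
Now apply the first identity in \eqref{two} to $D_t$ and $a_t$, differentiate at $t=0$ and polarize.
\end{proof}

\begin{prop}
\label{index}
Assume (HI). Let $a_1,b_1,\ldots,a_r,b_r \in \mathcal B(S)_{\R}$ be such that
\begin{equation}
\label{orth}
\sum_i \langle a_i,b_i \rangle_D=0 \ \mbox{for every} \ D \in \NS(\mathcal B/S).
\end{equation}
Then
\[ \sum_{i,j} \big(\langle a_i,a_j \rangle \cdot \langle b_i,b_j \rangle+\langle a_i,b_j \rangle \cdot \langle b_i,a_j \rangle \big) \ge 0. \]
\end{prop}
\begin{proof}
Set $\xi=\sum_i P_{a_i}P_{b_i}$, a class of weight $2$. Choose a divisor $M$ on $S$ such that $H=L+\pi^*M$ is ample. We claim that $\xi \cdot H^{g-1} \cdot D=0$ for all $D \in N^1(\mathcal B)$.

We may assume that $D$ has weight $w \in \{0,1,2\}$, and we expand $H^{g-1}$ using \eqref{weight}. If $w=1$, no term survives. If $w=0$, only $\xi L^{g-1}D$ survives, and it vanishes by Lemma \ref{gauss}(i) and \eqref{orth}. If $w=2$, only a multiple of $\xi DL^{g-2}\pi^*M$ survives, and it vanishes by Lemma \ref{gauss}(ii) and \eqref{orth}. This proves the claim.

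As $\dim \mathcal B=g+2$, (HI) gives $\xi^2H^{g-2} \ge 0$. By \eqref{weight} this number equals $\xi^2L^{g-2}$. By Lemma \ref{gauss}(iii) and \eqref{orth} the latter is $(g-2)!\,\chi(L)$ times the sum in the statement.
\end{proof}

\section{Proof of Theorem \ref{cones}}
\label{kuga}

We first recall the family; see \cite[Ch.~43]{vo}. Let $B$ be an indefinite quaternion division algebra over $\Q$, let $\mathcal O$ be a maximal order and identify $B \otimes \R$ with $M_2(\R)$. Let $\Gamma \subset SL_2(\R)$ be the group of units of $\mathcal O$ of norm one that are congruent to $1$ modulo a fixed integer $N \ge 3$. The quotient $C$ of the upper half plane by $\Gamma$ is a smooth projective curve. It carries a projective abelian scheme $\A \to C$, with an action of $\mathcal O$, whose fibres are
\[ A_\tau=\CC^2 \big/ \mathcal O \tbinom{\tau}{1}. \]
The Picard number of $A_\tau$ is $3$, except at the CM points. These form a nonempty countable set, and over them $A_\tau$ is isogenous to the square of an elliptic curve with complex multiplication.

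Let $f : X=\A \times_C \A \to C$ be the projection, $F$ the class of a fibre and $\Sigma$ the union of the CM fibres.

Write a point of $A_\tau$ as $m\binom{\tau}{1}$, with $m \in M_2(\R)/\mathcal O$. Then $\mathcal O$ acts on $m$ on the left, and $\gamma \in \Gamma$ acts by $(\tau,m) \mapsto (\gamma\tau,m\gamma^{-1})$. The rows of the two matrices give real fibre coordinates $(x_i,y_i)$, $1 \le i \le 4$, on $X$. For $u \in U=\R^4$ set $x_u=\sum u_ix_i$ and $y_u=\sum u_iy_i$. The function $z_u=\tau x_u+y_u$ is holomorphic, so that $\theta_u=\tau dx_u+dy_u=dz_u-x_ud\tau$ has type $(1,0)$. The forms
\begin{equation}
\label{omega}
\omega_{uv}=dy_u \wedge dx_v+dy_v \wedge dx_u=\frac{i}{2\operatorname{Im}\tau}\big(\theta_u \wedge \overline{\theta_v}+\theta_v \wedge \overline{\theta_u}\big)
\end{equation}
are closed, real, of type $(1,1)$, and descend to $X$. Each $\omega_{uu}$ is semipositive. For $u,v \in \R^2$ we have in the same way forms $\omega_{uv}$ on $\A$.

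\begin{lemma}
\label{span}
The classes $\omega_{uv}$ belong to $N^1(X)$, and $N^2(X)$ is spanned by the classes $F\omega_{uu}$ and $\omega_{uu}\omega_{vv}$.
\end{lemma}
\begin{proof}
The eigenspaces of $[m]^*$ give a decomposition $H^i(X,\Q)=\bigoplus_j H^{i-j}(C,R^jf_*\Q)$ of Hodge structures. We have $R^jf_*\R=\Lambda^j(U \otimes \mathbb V)$, where $\mathbb V$ is the standard variation of weight one and rank two.

As $\Gamma$ is Zariski dense in $SL_2$, invariant theory shows that $\bigoplus_j H^0(C,R^jf_*\R)$ is generated, as an algebra, by the $\omega_{uv}$. In particular $H^0(C,R^2f_*\Q)$ has type $(1,1)$, so that $\omega_{uv} \in N^1(X)$. The same argument applies on $\A$. Moreover $H^0(C,R^4f_*\R)$ is spanned by the $\omega_{uu}\omega_{vv}$, and $H^2(C,R^2f_*\R)$ by the $F\omega_{uu}$.

Finally $R^3f_*\R$ is a sum of copies of $S^3\mathbb V$ and $\mathbb V(-1)$. By the Eichler--Shimura theorem (see \cite{zu}), $H^1(C,S^j\mathbb V)$ has only the types $(j+1,0)$ and $(0,j+1)$. Hence $H^1(C,R^3f_*\R)$ has no part of type $(2,2)$.
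\end{proof}

For $\alpha \in N_2(X)$ define $Q_\alpha \in \cQ$ and $R_\alpha \in \cR$ by
\[ Q_\alpha(u)=F\omega_{uu} \cdot \alpha, \qquad R_\alpha(u,v,w,z)=(\omega_{uw}\omega_{vz}-\omega_{uz}\omega_{vw}) \cdot \alpha. \]
By \eqref{omega} we have $\omega_{uv}^2=-\frac12\omega_{uu}\omega_{vv}$, whence
\begin{equation}
\label{sec}
R_\alpha(u,v,u,v)=\tfrac32\,\omega_{uu}\omega_{vv} \cdot \alpha.
\end{equation}

\begin{lemma}
\label{iso}
The map $\alpha \mapsto (Q_\alpha,R_\alpha)$ is an isomorphism $N_2(X) \cong \cQ \oplus \cR$. Moreover
\begin{itemize}
\item[(i)] every class in $\cQ^+ \times \cR^+_{\R}$ is a sum of products of three nef $\R$-divisors;
\item[(ii)] $\Eff_2(X) \subseteq \cQ^+ \times \cR^+_{\CC}$.
\end{itemize}
\end{lemma}
\begin{proof}
The map is injective by Lemma \ref{span} and \eqref{sec}. Since $\omega_{uu}=2dy_u \wedge dx_u$, there is a $c>0$ such that
\[ F\omega_{uu}\omega_{vv}\omega_{ww}\omega_{zz}=c \det(u,v,w,z)^2. \]
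Also $F^2=0$, and a product of five of the forms \eqref{omega} is zero. Hence, up to positive factors, $\omega_{uu}\omega_{vv}\omega_{ww}$ is sent to $(\det(u,v,w,\cdot)^2,0)$, and $F\omega_{uu}\omega_{vv}$ is sent to $(0,R_\Omega)$ with $\Omega=\det(u,v,\cdot,\cdot)$. This gives (i). It also gives surjectivity, because a curvature tensor on $U^\vee$ that is orthogonal to all these $R_\Omega$ has zero sectional curvature, and so vanishes.

To see (ii), let $Z \subset X$ be a surface. As $F$ and $\omega_{uu}$ are nef, $Q_{[Z]} \in \cQ^+$. Fix a Hermitian metric on $X$. At a smooth point $z \in Z$, with orthonormal tangent basis $t_1,t_2$, consider the decomposable form
\[ \Omega_z(u,v)=\big(\theta_u(t_1)\theta_v(t_2)-\theta_u(t_2)\theta_v(t_1)\big)/\operatorname{Im}\tau, \]
which is well defined up to a scalar of modulus one. By \eqref{omega} and \eqref{sec},
\begin{equation}
\label{int}
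R_{[Z]}=c' \int_Z R_{\Omega_z}\,d{\rm vol}(z)
\end{equation}
for a constant $c'>0$. The cone $\cR^+_{\CC}$ is closed, being generated by a compact set on which the scalar curvature is positive. Therefore $R_{[Z]} \in \cR^+_{\CC}$.
\end{proof}

The next fact is the dual form of an observation of Thorpe \cite{th}.

\begin{lemma}
\label{thorpe}
A tensor $R \in \cR$ lies in $\cR^+_{\R}$ if and only if it is positive semidefinite on $\Lambda^2U$.
\end{lemma}
\begin{proof}
For $\Omega$ real and decomposable we have $R_\Omega=\Omega \otimes \Omega$, which gives one implication. Conversely, let $R=\sum_{j=1}^r \Omega_j \otimes \Omega_j$ with $\Omega_j$ real. The Bianchi identity says that $\sum \Omega_j \wedge \Omega_j=0$ in $\Lambda^4U^\vee \cong \R$. If no $\Omega_j$ is decomposable, two of them have squares of opposite signs. A rotation of this pair leaves $R$ unchanged, and a suitable one makes one of the two decomposable. Subtract its term and use induction on $r$.
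\end{proof}

We come to the main step.

\begin{prop}
\label{key}
If $Z \subset X$ is a surface not contained in $\Sigma$, then $R_{[Z]} \in \cR^+_{\R}$.
\end{prop}
\begin{proof}
Let $S \to Z$ be a resolution and let $\mathcal B=\A \times_C S$. Some fibre of $\mathcal B \to S$ has Picard number $3$. Hence, for any basis $p,q$ of $\R^2$, the space $\NS(\mathcal B/S)$ is spanned by $\omega_{pp},\omega_{pq},\omega_{qq}$. Choose the basis so that the relatively ample class $L=\frac12(\omega_{pp}+\omega_{qq})$ is rational.

The elements of $\mathcal O^2$ define homomorphisms $X \to \A$, hence sections of $\mathcal B$. Tensoring with $\R$, each linear map $\ell : \R^2 \to U$ gives an element $a_\ell \in \mathcal B(S)_{\R}$. For $v,w \in \R^2$ we have
\[ \langle a_\ell,a_m \rangle_{\omega_{vw}}=(\omega_{\ell v,mw}+\omega_{mv,\ell w})|_S. \]
For $u \in U$ let $u'$ correspond to $p \mapsto u$, $q \mapsto 0$, and let $u''$ correspond to $p \mapsto 0$, $q \mapsto u$. Then, on $S$,
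\[ \langle u',v' \rangle=\langle u'',v'' \rangle=\omega_{uv}, \qquad \langle u',v'' \rangle_{\omega_{pp}}=\langle u',v'' \rangle_{\omega_{qq}}=0, \qquad \langle u',v'' \rangle_{\omega_{pq}}=\omega_{uv}. \]
In particular $\langle u',v'' \rangle=0$, and $\langle u',v'' \rangle_D=\langle v',u'' \rangle_D$ for every $D \in \NS(\mathcal B/S)$.

Now let $\rho=\sum u_i \wedge v_i \in \Lambda^2U$. The pairs $(u_i',v_i'')$ and $(-v_i',u_i'')$, taken together, satisfy \eqref{orth}. Proposition \ref{index} gives
\[ 0 \le 2\sum_{i,j} (\omega_{u_iu_j}\omega_{v_iv_j}-\omega_{u_iv_j}\omega_{v_iu_j}) \cdot [Z]=2R_{[Z]}(\rho,\rho), \]
and we conclude by Lemma \ref{thorpe}.
\end{proof}

We now turn to the CM fibres. The coordinates $z_u$ identify the tangent space of a fibre $X_\tau$ with $\CC^4=U^\vee \otimes \CC$. A plane $\Pi \subset \CC^4$ with basis $f_1,f_2$ defines, up to a scalar, the decomposable form $\Omega_\Pi=f_1 \wedge f_2$ on $U$. We call $\Pi$ {\it rational at} $\tau$ if it is tangent to an abelian surface $Z_{\Pi,\tau} \subset X_\tau$. In that case, by \eqref{int},
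\begin{equation}
\label{class}
[Z_{\Pi,\tau}] \ \mbox{is a positive multiple of} \ (0,R_{\Omega_\Pi}).
\end{equation}
The use of positive forms above and of the density in (i) below follows \cite{delv}.

\begin{lemma}
\label{cm}
Let $\tau$ be a CM point. Then
\begin{itemize}
\item[(i)] the planes rational at $\tau$ are dense in the Grassmannian of planes in $\CC^4$;
\item[(ii)] a plane rational at $\tau$ is rational over infinitely many points of $C$;
\item[(iii)] if $\Pi$ is rational at $\tau$, then $(0,R_{\Omega_\Pi}) \in NF_2(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
The fibre $X_\tau$ is isogenous to $E^4$, where $E$ has complex multiplication by an imaginary quadratic field $M \subset \CC$. The rational planes are those defined over $M$ in suitable coordinates, and $M$ is dense in $\CC$. This gives (i).

Let $\gamma=\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in B^\times$ have positive determinant. Then
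\[ B\tbinom{\gamma\tau}{1}=(c\tau+d)^{-1}B\tbinom{\tau}{1}. \]
So the $\Q$-spans of the lattices of $X_\tau$ and $X_{\gamma\tau}$ differ by a complex scalar, and the same planes are rational at $\tau$ and at $\gamma\tau$. The points $\gamma\tau$ are dense in the upper half plane, whence (ii).

Given $V_1,\ldots,V_s \subseteq X$, by (ii) there is a fibre $X_{\tau'}$ that contains no $V_i$ and at which $\Pi$ is rational. By Kleiman's theorem \cite{k2}, a general translate of $Z_{\Pi,\tau'}$ meets each $V_i \cap X_{\tau'}$ properly in $X_{\tau'}$, hence each $V_i$ properly in $X$. Now (iii) follows by \eqref{class}.
\end{proof}

\begin{lemma}
\label{complex}
Let $\Pi \subset \CC^4$ be a plane such that $\Pi \cap \overline{\Pi}=0$. Then $R_{\Omega_\Pi} \notin \cR^+_{\R}$, and it spans an extremal ray of $\cR^+_{\CC}$.
\end{lemma}
\begin{proof}
In a suitable basis $e_1,\ldots,e_4$ of $U$ we have $\Omega=\Omega_\Pi=(e^1+ie^2) \wedge (e^3+ie^4)$. The tensor $R_\Omega$ is obtained from $\operatorname{Re}(\Omega \otimes \overline{\Omega})$ by subtracting its skew-symmetrization. The values of $\operatorname{Re}(\Omega \otimes \overline{\Omega})$ on
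\[ (e_1,e_2,e_3,e_4), \qquad (e_2,e_3,e_1,e_4), \qquad (e_3,e_1,e_2,e_4) \]
are $0$, $1$ and $1$. Hence $R_\Omega(e_1,e_2,e_3,e_4)=-\frac23$. As $\Omega(e_1,e_2)=\Omega(e_3,e_4)=0$, we get
\begin{equation}
\label{rho}
R_\Omega(\rho,\rho)=-\tfrac43 \ \mbox{for} \ \rho=e_1 \wedge e_2+e_3 \wedge e_4.
\end{equation}
So $R_\Omega \notin \cR^+_{\R}$ by Lemma \ref{thorpe}.

Let $J$ be the complex structure on $U$ with $Je_1=e_2$ and $Je_3=e_4$. Suppose that $R_\Omega=\sum R_{\Omega_j}$, with $\Omega_j$ decomposable. Since $\Omega(u,Ju)=0$ for all $u$, the same holds for each $\Omega_j$. Hence $\Omega_j$ has no part of type $(1,1)$, that is, $\Omega_j=a\Omega+b\overline{\Omega}$. Then $\Omega_j \wedge \Omega_j=0$ gives $ab=0$, and $R_{\Omega_j}$ is a multiple of $R_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
A product of nef $\R$-divisors is a limit of positive multiples of complete intersections of very ample divisors. Hence, by Lemma \ref{iso}(i), the cone $\cQ^+ \times \cR^+_{\R}$ is contained both in $\Mov_2(X)$ and in $\overline{NF_2(X)}$.

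By Lemma \ref{cm}(i) and (iii), $\overline{NF_2(X)}$ also contains $0 \times \cR^+_{\CC}$. Together with Lemma \ref{iso}(ii) this gives
\[ \cQ^+ \times \cR^+_{\CC} \subseteq \overline{NF_2(X)} \subseteq \overline{P_2(X)} \subseteq \Eff_2(X) \subseteq \cQ^+ \times \cR^+_{\CC} \]
and proves (i).

By Lemma \ref{iso}(ii) and Proposition \ref{key}, the class of every surface not contained in $\Sigma$ lies in the closed convex cone $\cQ^+ \times \cR^+_{\R}$. This gives the first half of (iii) and, by Lemma \ref{general}(i), it gives (ii).

Finally, by Lemma \ref{cm}(i), at every CM point $\tau$ there is a rational plane $\Pi$ with $\Pi \cap \overline{\Pi}=0$. The translates of $Z_{\Pi,\tau}$ cover $X_\tau$, and their class is not movable by (ii) and Lemma \ref{complex}.
\end{proof}

\begin{remark}
The dual of $\cR$ is the space of curvature tensors on $U^\vee$. By Theorem \ref{cones}, such a tensor is a nef class exactly when its complex sectional curvature is nonnegative. It is nonnegative on $\Mov_2(X)$ exactly when its sectional curvature is nonnegative.
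\end{remark}

\section{Proof of Theorem \ref{main}}
\label{pfmain}

\begin{proof}
Let $X_0=\A \times_C \A$ and let $\Sigma \subset X_0$ be the union of the CM fibres. Choose a CM point $\tau$ and a plane $\Pi$, rational at $\tau$, with $\Pi \cap \overline{\Pi}=0$. Let $\rho$ be as in \eqref{rho}, and let $\beta_0 \in N^2(X_0)$ be the functional $\gamma \mapsto R_\gamma(\rho,\rho)$. Then $\beta_0$ is negative on $Z_{\Pi,\tau}$. By Proposition \ref{key} it is nonnegative on every surface not contained in $\Sigma$.

Set $X=X_0 \times \PP^{n-5}$, and let $h$ be the pull-back of the hyperplane class. As $0 \le k-2 \le n-5$, we can define
\[ \alpha=[Z_{\Pi,\tau} \times \PP^{k-2}], \qquad \beta_1=pr_1^*\beta_0 \cdot h^{k-2}. \]
The fibres of $X \to C$ are homogeneous varieties, so (i) follows exactly as in the proof of Lemma \ref{cm}(iii).

By the projection formula, $pr_1^*\beta_0$ is nonnegative on the surfaces not contained in $\Sigma \times \PP^{n-5}$. Applying Lemma \ref{general}(ii) $k-2$ times and then Lemma \ref{general}(i), we see that $\beta_1$ is nonnegative on $\Mov_k(X)$. On the other hand $\beta_1 \cdot \alpha=\beta_0 \cdot [Z_{\Pi,\tau}]<0$. If $A$ is ample, then $A^k$ is positive on all nonzero pseudoeffective classes. Therefore $\beta=\beta_1+\varepsilon A^k$ satisfies (ii) for small $\varepsilon>0$.
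\end{proof}

We record the consequences for the two notions of negative part.

\begin{cor}
\label{neg}
Let $X$ and $\alpha$ be as above, let $A$ be an ample divisor and let $\alpha_\varepsilon=\alpha+\varepsilon [A^{n-k}]$, with $\varepsilon>0$ small. Then
\begin{itemize}
\item[(i)] $\alpha_\varepsilon \in P_k(X)$, and its pull-back to any smooth projective birational model over $X$ has empty restricted base locus and zero negative part in the $\sigma$-decomposition;
\item[(ii)] every Zariski decomposition of $\alpha_\varepsilon$, in the sense of \cite{fl2}, has nonzero negative part;
\item[(iii)] if $n=5$, the numerically free class $\alpha$ is its own negative part.
\end{itemize}
\end{cor}
\begin{proof}
The classes $\alpha$ and $\alpha_\varepsilon$ are numerically free, so (i) follows by Lemma \ref{free}. As $\beta \cdot \alpha_\varepsilon<0$, the class $\alpha_\varepsilon$ is not movable, whence (ii). If $n=5$, then $\alpha$ is extremal in $\Eff_2(X)$ by Theorem \ref{cones}(i) and Lemma \ref{complex}. Its positive part is then a movable multiple of $\alpha$, hence zero.
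\end{proof}

\begin{remark}
The normal bundle of $Z_{\Pi,\tau}$ in $X_0$ is an extension of trivial bundles, so it is nef. Thus $\alpha$ also lies in Lau's weakly movable cone \cite{la}.
\end{remark}

\section{Proof of Theorem \ref{charp}}
\label{pfcharp}

Over $\CC$ the non-movable class $\alpha$ is already effective on a single fibre. In positive characteristic we replace the CM points by the graphs of the powers of Frobenius in $C \times C$. Their normalized classes converge to the class of a vertical curve, and no vertical curve is special.

\begin{proof}
Let $p$ be the characteristic of $K$. Choose $B$ split at $p$, and $N$ large and prime to $p$ and to the discriminant of $B$. The Shimura curve and its universal family have good reduction at $p$ (see \cite{bu}). We obtain a smooth projective geometrically connected curve $C$ and a projective abelian scheme $\A \to C$ of relative dimension two, both defined over a finite field $\mathbb F_q$. We may assume that $q=r^2$. Every geometric fibre is ordinary or supersingular. Both kinds occur, since the Hasse invariant is a nonzero section of an ample line bundle.

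Fix, over $\mathbb F_q$, a symmetric relatively ample line bundle $L$ on $\A$ that is trivial on the zero section. It is nef, because $m^2L=[m]^*L$ becomes ample after adding a divisor from $C$ that does not depend on $m$. From now on we work over $K$.

Let $Y=\A \times_C \A$, with projections $s_1,s_2$, and set
\[ M_{ij}=(s_i+s_j)^*L-s_i^*L-s_j^*L, \qquad 1 \le i,j \le 2. \]
Let $h$ be the pull-back to $Y$ of a very ample divisor on $C$ defined over $\mathbb F_q$. The classes $M_{ii}=2s_i^*L$ are nef and $M_{11}+M_{22}+h$ is ample.

Set $X=Y \times Y$, and mark by one and two primes the pull-backs from the two factors. Let
\[ H=M_{11}'+M_{22}'+h'+M_{11}''+M_{22}''+h'', \qquad \beta_0=\sum_{i,j} M_{ij}'M_{ij}'', \qquad \beta=\beta_0 \cdot h''. \]
Let $\Sigma \subset C \times C$ be the set of pairs $(c',c'')$ with $\Hom(A_{c'},A_{c''}) \ne 0$. It is a countable union of closed subsets, since the relative scheme of homomorphisms is a countable union of schemes finite over $C \times C$. It contains no curve $\{c'\} \times C$, since there is no nonzero homomorphism between an ordinary and a supersingular abelian surface.

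We first show that
\begin{equation}
\label{pos}
\beta_0 \cdot [Z] \ge 0 \ \mbox{for every surface $Z \subset X$ whose image in $C \times C$ is not contained in $\Sigma$.}
\end{equation}
Let $S \to Z$ be a resolution and let $\A',\A''$ be the two pull-backs of $\A$ to $S$. We use Proposition \ref{index} on $\mathcal B=\A' \times_S \A''$, with the class $L'+L''$ and the sections $a_i=(s_i',0)$, $b_i=(0,s_i'')$, for $i=1,2$. By rigidity $\Hom(\A',\A'')=0$, and so also $\Hom(\A',\A''^\vee)=0$. Therefore $\langle a_i,b_j \rangle_D=0$ for all $i,j$ and all $D \in \NS(\mathcal B/S)$. As $\langle a_i,a_j \rangle=M_{ij}'|_S$ and $\langle b_i,b_j \rangle=M_{ij}''|_S$, the proposition gives \eqref{pos}.

Next we construct a class $\gamma_0 \in \Eff_3(X)$ such that
\begin{equation}
\label{bad}
h'H^2 \cdot \gamma_0=0 \ \mbox{and} \ \beta \cdot \gamma_0<0.
\end{equation}
Let $\Phi : Y \to Y$ be the $K$-linear $q$-Frobenius, and let $\iota_m=([r^m],\Phi^m) : Y \to X$. Then
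\[ \iota_m^*M_{ij}'=\iota_m^*M_{ij}''=q^mM_{ij}, \qquad \iota_m^*h'=h, \qquad \iota_m^*h''=q^mh. \]
For $m \ge 1$ the classes $\gamma_m=q^{-3m}\iota_{m*}(M_{11}M_{22})$ are pseudoeffective. The numbers $H^3 \cdot \gamma_m$ are bounded, $h'H^2 \cdot \gamma_m$ tends to $0$, and
\[ \beta \cdot \gamma_m=hM_{11}M_{22}\,(M_{11}^2+2M_{12}^2+M_{22}^2). \]
On a fibre $A \times A$ of $Y \to C$ we have $M_{ii}^3=0$. By Lemma \ref{gauss}(i), applied to the constant family over $S=A$ and its identity section, we also have $M_{11}M_{22}M_{12}^2=-4(L^2)^2$ there. Thus $\beta \cdot \gamma_m$ is a negative constant, and any limit point $\gamma_0$ of the sequence satisfies \eqref{bad}.

Now let $W_0 \subseteq X$ be a subvariety of minimal dimension among those that carry a pseudoeffective class whose push-forward satisfies \eqref{bad}. Let $W \to W_0$ be an alteration with $W$ smooth projective \cite{dj}, and lift that class to $\gamma \in \Eff_3(W)$. We keep the same names for classes pulled back to $W$.

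Suppose that $\gamma=P+\sum N_i$, where $P$ is movable and each $N_i$ is the push-forward of a pseudoeffective class from a proper subvariety of $W$. The nef class $h'H^2$ vanishes on every summand. By minimality of $W_0$ we get $\beta \cdot N_i \ge 0$ for all $i$. Hence
\[ h'H^2 \cdot P=0 \ \mbox{and} \ \beta \cdot P<0. \]
Let $T$ be the image of $W$ in $C \times C$.

If $T$ is $C \times C$ or a curve $\{c'\} \times C$, then $T \not\subseteq \Sigma$. By \eqref{pos} and Lemma \ref{general} we get $\beta \cdot P \ge 0$, a contradiction.

Otherwise $T$ is a point or a curve that dominates the first factor. Then $ch'-h''$ is nef on $W$ for some $c>0$, so that $h''H^2 \cdot P=0$. The push-forward of $h'' \cdot P$ to $X$ is then pseudoeffective of degree zero, hence zero. Therefore $\beta \cdot P=0$, again a contradiction.

The same two cases exclude $\dim W=3$, so $3$-cycles have positive codimension in $W$.
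\end{proof}

\end{document}
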